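\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{assumption}{Assumption}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathcal M}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\kb}{\mathbf k}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Long time stability for gKdV and gBO]{A short proof of long time stability for generalized Korteweg--de Vries and Benjamin--Ono equations}
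\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bernier and Gr\'ebert proved that, for most smooth initial data of small size $\eps$, the Fourier modes of the solutions of the generalized Korteweg--de Vries and Benjamin--Ono equations on the circle essentially just rotate during times $\eps^{-r}$, with $r$ arbitrary. We give a short, self-contained proof of their theorem. One normal form step is repeated at decreasing amplitude scales, and the small divisors are controlled by the fact that a polynomial is almost constant near most points. No term of order six has to be computed. As a consequence, we only need to assume that the nonlinearity has a quadratic or a cubic term.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Near an elliptic equilibrium, a Hamiltonian PDE is a perturbation of infinitely many harmonic oscillators. KAM theory provides invariant tori for such systems (see \cite{KuP,KP}, and \cite{BP,Hua} for recent infinite dimensional ones). Birkhoff normal forms control all small smooth solutions for polynomially long times, provided that the linear frequencies are non-resonant \cite{Bam,BaG}.

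Many equations without external parameters are resonant. Some of them are nevertheless integrable up to order four, so that the amplitudes of the solution modulate the frequencies and can serve as parameters \cite{KuP}. Two methods turn this into long time stability. The first is due to Bourgain \cite{Bou} and was developed by Bernier and Camps \cite{BC}. It works near one torus at a time, by induction on scales, and gives sets of stable data which a priori depend on the angles. The second is the rational normal form of Bernier, Faou and Gr\'ebert \cite{BFG} (see also \cite{LX}). It gives open sets defined by the actions alone, but it relies on an explicit non-degeneracy of the terms of order six.

With the second method, Bernier and Gr\'ebert \cite{BG} treated the equations
\begin{align}
\partial_t u&=\partial_x(-\partial_x^2u+f(u)),\tag{gKdV}\label{gKdV}\\
\partial_t u&=\partial_x(|\partial_x|u+f(u)),\tag{gBO}\label{gBO}
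\end{align}
for real functions $u$ of zero mean on $\T=\R/\Z$. Here $f\in C^\infty(\R;\R)$ is analytic near $0$, where $f=F'$ with $F(y)=\sum_{n\ge3}a_ny^n$. The purpose of this paper is to give a much shorter proof of their result.

We identify $u$ with its Fourier coefficients $u_k=\int_\T ue^{-2i\pi kx}\,dx$, $k\in\Z^*=\Z\setminus\{0\}$, and we equip $\dot H^s$ with the norm $\|u\|_s^2=\sum_{k\in\Z^*}|k|^{2s}|u_k|^2$. The modulated frequencies are $\omega_{-k}=-\omega_k$ and, for $k>0$,
\begin{equation}\label{omega}
\begin{aligned}
\omega^{\rm gKdV}_k(u)&=(2\pi k)^3+24\pi k\,a_4\big(\|u\|_{L^2}^2-|u_k|^2\big)-\frac{3a_3^2}{\pi k}|u_k|^2,\\
\omega^{\rm gBO}_k(u)&=(2\pi k)^2+24\pi k\,a_4\big(\|u\|_{L^2}^2-|u_k|^2\big)-18a_3^2\sum_{\ell\ge1}\frac{k}{\max(k,\ell)}|u_\ell|^2.
\end{aligned}
\end{equation}

\begin{assumption}
For both equations, $(a_3,a_4)\ne(0,0)$.
\end{assumption}

\begin{theorem}\label{main}
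For every $r>0$ there is $s_0(r)$ such that, for each $s>s_0(r)$, there is an open set $\Vc\subset\dot H^s$ with the following properties.
\begin{enumerate}
\item[(i)] If $u(0)\in\Vc$, the solution exists for $|t|\le\|u(0)\|_s^{-r}$, and there are $C^1$ functions $\theta_k:\R\to\R$, $k\in\Z^*$, such that for these times
\begin{gather}
\|u(t)\|_s\le2\|u(0)\|_s,\label{m1}\\
\Big\|u(t)-\sum_{k\in\Z^*}u_k(0)e^{i\theta_k(t)}e^{2i\pi kx}\Big\|_{s-1}\le\|u(0)\|_s^{3/2},\label{m2}\\
|\dot\theta_k(t)-\omega_k(u(0))|\le|k|\,\|u(0)\|_s^{5/2}\qquad(k\in\Z^*).\label{m3}
\end{gather}
\item[(ii)] $\Vc$ is invariant by translation of the angles: $u\in\Vc$ if and only if $(|u_k|)_k\in\Vc$.
\item[(iii)] $\Vc$ is asymptotically dense: if $\|v\|_s>0$ is small enough, there is $u\in\Vc$ such that
$$\|u-v\|_s\le\|v\|_s^{26/25}\le\frac{\|v\|_s}{|\log\|v\|_s|}.$$
\item[(iv)] $\Vc$ is asymptotically of full measure. Let $\beta\in[0,\frac12]$, $1<\nu\le9$ and $u=2\sum_{k\ge1}\sqrt{I_k}\cos(2\pi kx)$, where the $I_k$ are independent and uniformly distributed in $(\beta,1)k^{-2s-\nu}$. Then, for $\eps\le\eps_{r,s,\nu}$,
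$$\mathbb P(\eps u\in\Vc)\ge1-\eps^{1/11}.$$
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1]{BG}, with a weaker assumption, better bounds in (iii) and (iv), and a correction to the numerical coefficients in \eqref{omega}. These differences are discussed in Section \ref{comments}.

Apart from textbook analysis, we use only the classical Cauchy theory given by the energy method \cite{Kato,ABFS}: for $s>5$, each datum in $\dot H^s$ generates a unique maximal solution, which is continuous in $\dot H^s$, is $C^1$ in $\dot H^{s-3}$, and continues as long as its $\dot H^s$ norm stays bounded.

\section{Strategy of proof and overview of difficulties}

\subsection{Hamiltonian setting}
Let $\alpha=2$ for \eqref{gKdV} and $\alpha=1$ for \eqref{gBO}, and set $I_k=u_ku_{-k}$. Near the origin the equation reads $\dot u=X_H(u)$, where
$$
H=Z_2+\sum_{n\ge3}a_n\int_\T u^n\,dx,\qquad Z_2=\sum_{k\ge1}(2\pi k)^\alpha I_k,\qquad (X_H)_k=2i\pi k\,\partial_{u_{-k}}H.
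$$
We use the Poisson bracket $\{P,S\}=\sum_{k\in\Z^*}2i\pi k\,\partial_{u_k}P\,\partial_{u_{-k}}S$. Thus $\{P,S\}$ is the derivative of $P$ along the flow of $S$.

\subsection{Overview of difficulties}
A polynomial normal form reduces the problem to a resonant system for the first $N$ modes, where $N$ is a tiny power of $1/\eps$. For this reduction we follow the ideas of \cite{BG}: the choice of the monomials to remove, the role of the third largest index, and the commutator estimate for the Sobolev norm. We reprove what we need, and we replace the bookkeeping of coefficients by Cauchy estimates in $\ell^1$. Two difficulties remain.

\subsubsection{The divisors are very small}
The mode $k$ has amplitude $w_k=\eps k^{-s}$, and a divisor involving only modes of amplitude $\rho$ can be as small as $\rho^2$. As in \cite{Bou,BC}, we argue by induction on scales and divide by the frequencies of the whole current integrable part. Our induction hypothesis is a single bound: the perturbation has size $\eps\rho^4$ when all amplitudes below $\rho$ are raised to $\rho$. When $\rho$ is lowered to $\rho'$, a monomial with four factors of amplitude less than $\rho'$ gains $(\rho'/\rho)^4$ for free. Every other monomial has a divisor of size almost $\rho'^2$ at least, and one Lie transform removes it.

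\subsubsection{The conditions must not depend on the angles}
Changes of variables move the low actions in a way which depends on the angles, and this can move a divisor by much more than $\rho^2$. In \cite{BG} this is overcome by proving that the terms of order six make all the divisors large. That argument requires computer algebra and continued fractions, and it is followed by a delicate count of denominators.

We observe instead that a divisor need not be large: it suffices that its \emph{relative} variation be small. Our divisors are rational functions of the actions, of degree at most $N^C$, constructed without reference to the initial datum. Any such function, whatever its coefficients, is almost constant on a polydisc around most points (Lemma \ref{poly}). A Cauchy estimate then bounds the divisor from below by one of its derivatives, which is given by the quartic terms. Lemma \ref{poly} is in the spirit of Cartan's lemma; a Gaussian analogue is due to Kelley and Meka \cite{KM}.

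\subsection{Comments on Theorem \ref{main}}\label{comments}
\begin{itemize}
\item In \cite{BG} it is assumed that $4\pi^2k^2a_4+a_3^2\ne0$ for all $k\ge1$ for \eqref{gKdV}, and that $a_4\neq0$ for \eqref{gBO}. Each of these conditions implies ours. The bounds obtained there in (iii) and (iv) are $\|v\|_s/|\log\|v\|_s|$ and $1-\eps^{1/35}$.
\item In the frequencies printed in the arXiv version of \cite{BG}, the coefficient of $a_4\|u\|_{L^2}^2$ is half of ours, and the coefficients of $a_3^2$ are twice ours. The first discrepancy arises in differentiating $Z_4$, and the second from an extra factor $\frac12$ in the linear divisors. Since the difference is of order $\eps^2$, it exceeds the tolerance in \eqref{m3}, and the printed values have to be replaced by \eqref{omega}. We compute these in Section \ref{formal}. For $a_4=0$ they agree, to leading order, with the known frequencies of the KdV and Benjamin--Ono equations \cite{KP,GK}.
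\item As in the statement of \cite[Theorem 1]{BG}, $s_0(r)$ is not specified. The proof in \cite{BG} gives $s_0=O(r^2)$, whereas ours gives a much larger value.
\end{itemize}

\subsection{Outline of the work}
Section \ref{sec:res} contains the reduction to finitely many modes. Section \ref{sec:sd} contains the two lemmas on small divisors. Rational Hamiltonians are estimated in Section \ref{sec:rat} and put in normal form in Section \ref{sec:nf}. Theorem \ref{main} is deduced in Section \ref{sec:dyn}.

\subsection{Notations}\label{notations}
\emph{Parameters.} We may assume that $r$ is an integer. For small $\eps>0$ we set
$$
M=2r+4,\qquad\delta=\eps^{1/10},\qquad N=\lceil\eps^{-b}\rceil,\qquad w_k=\eps|k|^{-s}.
$$
The letter $C$ denotes exponents which depend \emph{only on $r$}, and $A$ denotes constants independent of $\eps$. We write $x\lesssim y$ if $x\le N^Cy$ for all $\eps$ small enough in terms of $r,s,b,f$. Since $N\to\infty$ as $\eps\to0$, this notation absorbs the constants $A$.

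Only finitely many exponents $C$ occur in the proof, and none depends on $b$ or $s$. We fix $b=b(r)>0$ so small that all of them satisfy $N^C\le\eps^{-1/1000}$. We then set $s_0=5+3(M+1)/b$, so that for $s>s_0$
\begin{equation}\label{tail}
N^{-s}\le N^{(2-s)/3}\le\eps^{M+1}.
\end{equation}

\emph{Multi-indices.} Let $\M_n=\{\kb\in(\Z^*)^n:k_1+\dots+k_n=0\}$. For $\kb\in\M_n$ we set $u^\kb=u_{k_1}\cdots u_{k_n}$ and $\Omega(\kb)=\sum_jk_j|k_j|^\alpha$. We denote by $\mu_j(\kb)$ the $j$-th largest of $|k_1|,\dots,|k_n|$. A monomial is \emph{integrable} if it is a product of actions. In complex domains $u_k$ and $u_{-k}$ are independent variables, and a point is \emph{real} if $u_{-k}=\bar u_k$. A function is real if it takes real values at real points.

\emph{Truncated norms.} For $\Lambda\geq1$ we set $E_\Lambda(u)=\sum_{k\in\Z^*}\min(|k|,\Lambda)^{2s}|u_k|^2$.

\section{The resonant normal form}\label{sec:res}

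\begin{theorem}[Resonant normal form]\label{thm:res}
There is a real symplectic map $\tau$ such that $\tau$ and $\tau^{-1}$ are analytic on balls of radius $N^{-C}$ of $\dot H^{s}$ and $\dot H^{s-3}$, satisfy $\|\tau^{\pm1}(u)-u\|_s\lesssim\|u\|_s^2$, and
$$
H\circ\tau=Z_2+Z_4+G+\sum_{j>N}I_jY_j+W.
$$
All the terms are real, and they have the following properties.
\begin{itemize}
\item $Z_4$ is quadratic in the actions, and $2\pi k\,\partial_{I_k}(Z_2+Z_4)=\omega_k$ for $k\ge1$.
\item $G$ is a combination, with coefficients $\lesssim1$, of monomials $u^\kb$ with $\kb\in\M_n$, $5\le n\le M+1$, $\mu_1(\kb)\le N$ and $\Omega(\kb)=0$.
\item $Y_j$ is a polynomial in the modes $|k|\le N$. Its monomials have degrees between $3$ and $M-1$, and its coefficients are $\lesssim1$ uniformly in $j$.
\item If $\|u\|_s\le3\eps$, then
\begin{equation}\label{West}
\|\nabla W(u)\|_s+\sup_\Lambda|\{E_\Lambda,W\}(u)|\lesssim\eps^{M+1}.
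\end{equation}
\end{itemize}
\end{theorem}

\subsection{Estimates for the remainder terms}

\begin{lemma}\label{tame}
Let $s\ge2$, $n\ge3$, $L\ge1$ and $P=\sum_{\kb\in\M_n}c_\kb u^\kb$, where $|c_\kb|\le1$ and $c_\kb=0$ if $\mu_3(\kb)<L$. Then, with $A$ depending only on $s$,
$$
\|\nabla P(u)\|_s\le A^nL^{2-s}\|u\|_s^{n-1},\qquad|\{E_\Lambda,P\}(u)|\le A^nL^{2-s}\|u\|_s^n.
$$
\end{lemma}

\begin{proof}
By Cauchy--Schwarz, $\|u\|_{\ell^1}\le A\|u\|_s$ and $\Sigma:=\sum_{|j|\ge L}|j||u_j|\le AL^{2-s}\|u\|_s$. In a monomial of $\partial_{u_{-j}}P$ the indices add up to $j$. The largest has modulus at least $|j|/n$, and the second largest has modulus at least $L$. Young's inequality gives $\|\nabla P\|_s\le n^{s+3}\|u\|_s\Sigma\|u\|_{\ell^1}^{n-3}$, which is the first bound.

Next, let $\psi(x)=x\min(|x|,\Lambda)^{2s}$. Then $\{E_\Lambda,u^\kb\}=-4i\pi\big(\sum_j\psi(k_j)\big)u^\kb$. Order the indices by decreasing modulus. We have $|k_1+k_2|\le n\mu_3$ and $\mu_1\le n\mu_2$. Since $\psi$ is odd and $|\psi'(x)|\le(2s+1)|x|^{2s}$,
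$$
\Big|\sum_j\psi(k_j)\Big|\le(2s+1)\mu_1^{2s}|k_1+k_2|+n\mu_3^{2s+1}\le(2s+2)n^{s+1}\mu_1^s\mu_2^s\mu_3 .
$$
Young's inequality now bounds the bracket by $An^{s+4}\|u\|_s^2\Sigma\|u\|_{\ell^1}^{n-3}$.
\end{proof}

\subsection{The normal form process}

\begin{lemma}\label{arith}
Let $\kb\in\M_n$, with $|k_1|\ge\dots\ge|k_n|$ and $3\le n\le M+1$.
\begin{enumerate}
\item[(a)] If $n=3$, then $|\Omega(\kb)|\ge\mu_1$.
\item[(b)] If $n=4$ and $\Omega(\kb)=0$, then $u^\kb$ is integrable.
\item[(c)] If $\mu_1>N$, $N|\Omega(\kb)|<\mu_1$ and $k_1+k_2\neq0$, then $\mu_3\ge N^{1/3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Up to sign and order, $\kb=(p,q,-p-q)$ with $p,q>0$. Then $|\Omega|$ equals $2pq$ or $3pq(p+q)$.

(b) If $\alpha=2$, then $\Omega=-3(k_1+k_2)(k_2+k_3)(k_1+k_3)$. If $\alpha=1$, three entries cannot have the same sign, because $(p+q+l)^2>p^2+q^2+l^2$ for positive numbers. So we have two pairs of positive numbers with the same sum and the same sum of squares, and these pairs coincide.

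(c) If $k_1k_2>0$, then $n\mu_3\ge\mu_1>N$. Otherwise $\mu_1>\mu_2$, so the first two terms of $\Omega$ add up to at least $\mu_1^\alpha$ in modulus. Hence $n\mu_3^{\alpha+1}\ge\mu_1^\alpha-\mu_1/N\ge N^\alpha/2$. In both cases the claim follows because $N$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:res}, except for the value of $Z_4$]
Call a real series $R=\sum_{n\ge3}\sum_{\kb\in\M_n}c_\kb u^\kb$ with symmetric coefficients \emph{admissible} if $|c_\kb|\le N^{Cn}$. The series $H-Z_2$ is admissible. An admissible series is holomorphic and bounded by $1$ on a ball of radius $N^{-C}$ of the complex space $\ell^1(\Z^*)$.

Conversely, suppose that a real function is holomorphic and bounded by $1$ on such a ball, vanishes to order three at $0$, and is invariant under the translations $u_k\mapsto e^{2i\pi kx}u_k$. By Cauchy's estimate and polarization, its symmetric $n$-linear Taylor form has norm at most $(eN^C)^n$. The $c_\kb$ are the values of this form on basis vectors, so the function is an admissible series.

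We make one change of variables for each $n=3,\dots,M+1$. Let $Z_2+R$ be the current Hamiltonian, with $R$ admissible. Summing over the $\kb\in\M_n$ such that $\mu_1(\kb)\le N|\Omega(\kb)|$, we set
$$
R^\flat=\sum c_\kb u^\kb,\qquad\chi=\sum\frac{c_\kb u^\kb}{i(2\pi)^{\alpha+1}\Omega(\kb)},\qquad\text{so that}\quad\{Z_2,\chi\}=-R^\flat .
$$
The divisor compensates for the factor $k$ in $(X_\chi)_k$, so the coefficients of $X_\chi$ are $\lesssim1$. Hence $\|X_\chi(u)\|\lesssim\|u\|^{n-1}$ in $\ell^1$ and, by Lemma \ref{tame}, in $\dot H^{s-3}$ and $\dot H^s$. In each of these spaces the flow $\Phi^t$ of $\chi$, $|t|\le1$, is therefore holomorphic on a ball of radius $N^{-C}$, with $\|\Phi^t(u)-u\|\lesssim\|u\|^{n-1}$. It is real and symplectic, and it commutes with translations. Moreover
\begin{equation}\label{polystep}
(Z_2+R)\circ\Phi^1=Z_2+R^+,\qquad R^+=R\circ\Phi^1-\int_0^1R^\flat\circ\Phi^t\,dt .
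\end{equation}
By the criterion above, $R^+$ is admissible. It agrees with $R-R^\flat$ up to degree $n$. We let $\tau$ be the composition of these $M-1$ maps.

Every remaining monomial of degree at most $M+1$ satisfies $N|\Omega|<\mu_1$. None is cubic, by Lemma \ref{arith}(a). We collect the integrable quartic ones in $Z_4$ and sort the others as follows.
\begin{itemize}
\item If $\mu_1\le N$, then the integer $\Omega$ vanishes, and the degree is at least $5$ by (b). These terms form $G$.
\item If $\mu_1>N$ and $\mu_3<N^{1/3}$, then by (c) the monomial is $I_j$, with $j=\mu_1$, times a monomial in the modes below $N^{1/3}$. The latter has degree at least $3$, since otherwise the term would be in $Z_4$. These terms form $\sum I_jY_j$.
\item The terms with $\mu_1>N$ and $\mu_3\ge N^{1/3}$ go into $W$, together with all terms of degree at least $M+2$.
\end{itemize}
To get \eqref{West}, apply Lemma \ref{tame} with $L=N^{1/3}$ and \eqref{tail} in degrees $n\le M+1$. In degrees $n\ge M+2$, apply it with $L=1$ and sum a geometric series.
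\end{proof}

\subsection{Computation of the quartic terms}\label{formal}
Put $H_n=a_n\int_\T u^n$. At the first step $R^\flat=H_3$, so by \eqref{polystep} the new quartic part is $H_4+\frac12\{H_3,\chi\}$. The later steps do not change its integrable monomials. Those of $H_4$ add up to $3a_4\|u\|_{L^2}^4-6a_4\sum_{p\ge1}I_p^2$. Setting $\gamma(p,q)=(p+q)/\Omega(p,q,-p-q)$, we have
$$
\{H_3,\chi\}=\frac{9a_3^2}{(2\pi)^\alpha}\sum_{\kb\in\M_4,\ k_1+k_2\ne0}\gamma(k_1,k_2)\,u^\kb .
$$
A term of this sum is integrable exactly when $\{k_3,k_4\}=\{-k_1,-k_2\}$. This gives two choices of $(k_3,k_4)$ if $k_1\ne k_2$, and one if $k_1=k_2$. Since $\gamma(-p,-q)=\gamma(p,q)$, the integrable part of $\frac12\{H_3,\chi\}$ is
$$
\frac{9a_3^2}{(2\pi)^\alpha}\Big(\sum_{p\ge1}\gamma(p,p)I_p^2+2\sum_{p,q\ge1,\ p\ne q}\big(\gamma(p,q)+\gamma(p,-q)\big)I_pI_q\Big).
$$
If $\alpha=2$, then $\gamma(p,q)=-1/(3pq)$. If $\alpha=1$ and $p,q>0$, then $\gamma(p,q)=-\frac1{2p}-\frac1{2q}$, and $\gamma(p,-q)=\frac1{2\min(p,q)}$ for $p\ne q$. Therefore
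$$
Z_4=3a_4\|u\|_{L^2}^4-6a_4\sum_{p\ge1}I_p^2-a_3^2\times
\begin{cases}\displaystyle\frac3{4\pi^2}\sum_{p\ge1}\frac{I_p^2}{p^2}&\text{for (gKdV)},\\[3mm]
\displaystyle\frac9{2\pi}\sum_{p,q\ge1}\frac{I_pI_q}{\max(p,q)}&\text{for (gBO)}.\end{cases}
$$
Differentiating, with $\|u\|_{L^2}^2=2\sum_{p\ge1}I_p$, gives \eqref{omega}. This completes the proof of Theorem \ref{thm:res}.

\section{Control of the small divisors}\label{sec:sd}

Until the end of Section \ref{sec:nf} we work with the variables $y=(y_k)_{1\le|k|\le N}$ and the actions $I_k=y_ky_{-k}$, $1\le k\le N$. Let $h_0(I)$ be the restriction of $Z_2+Z_4$ to these modes, and let
$$
\Rc=\Big\{m\in\Z^N:\ \sum_kkm_k=\sum_kk^{\alpha+1}m_k=0\Big\}.
$$
To $m\in\Rc$ we associate the multi-index of length $|m|=\sum|m_k|$ made of $|m_k|$ copies of $\operatorname{sign}(m_k)k$ for each $k$. We call its components the \emph{entries} of $m$; no two of them are opposite. We write $y^m$ and $\mu_4(m)$ for the corresponding monomial and fourth largest modulus. By Lemma \ref{arith}(a),(b), $|m|\ge5$ if $m\neq0$. For a function $h$ of the actions,
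\begin{equation}\label{Delta}
\{y^m,h\}=i\Delta_m[h]\,y^m,\qquad\text{where}\quad\Delta_m[h]=\sum_{k=1}^N2\pi k\,m_k\,\partial_{I_k}h .
\end{equation}

\subsection{The twist}

\begin{lemma}\label{twist}
Let $m\in\Rc$ with $0<|m|\le n$. There is $p\le N$ such that
$$p\le A\mu_4(m)\qquad\text{and}\qquad|\partial_{I_p}\Delta_m[h_0]|\ge1/(Ap),$$
where $A$ depends only on $n$ and $f$.
\end{lemma}

\begin{proof}
Write $t_p=\partial_{I_p}\Delta_m[h_0]$. We have $\Delta_m[h_0]=\sum m_k\omega_k$, and the terms containing $\|u\|_{L^2}^2$ cancel because $\sum km_k=0$.

\emph{Case of} \eqref{gKdV}. Here $t_p=-\frac3{\pi p}(8\pi^2p^2a_4+a_3^2)m_p$. The factor in parentheses vanishes for at most one positive integer $p_0$, and it is bounded away from $0$ on the others. Let $p$ be the smallest element of the support of $m$ other than $p_0$. It exists because the support has at least two elements. If $p_0$ does not exist, or if at least four entries differ from $\pm p_0$, then $p\le\mu_4(m)$.

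Otherwise, choose three entries $k_1,k_2,k_3$ such that all the others equal $\pm p_0$. Since $m\in\Rc$, the integer
$$
3(k_1+k_2)(k_2+k_3)(k_1+k_3)=(k_1+k_2+k_3)^3-(k_1^3+k_2^3+k_3^3)
$$
is bounded in terms of $n$ and $p_0$. It is not zero, as no two entries are opposite. So its three factors are bounded, hence all entries are bounded, and $p\le A$.

\emph{Case of} \eqref{gBO}. Here
$$
t_p=-24\pi a_4\,p\,m_p-\frac{18a_3^2}p\,g(p),\qquad g(p)=\sum_km_k\min(k,p)\in\Z .
$$
Note that $g(0)=0$, that $g(p)=0$ for $p\ge N$, and that $g(p+1)-2g(p)+g(p-1)=-m_p$. Let $\kappa\le\mu_4(m)$ be the smallest element of the support. If $a_3=0$, take $p=\kappa$.

Suppose that $a_3\ne0$. By the pigeonhole principle there is $q$, with $\kappa<q<\kappa+2n$, such that $q$ and $q+1$ are outside the support. If $g$ is nonzero at one of them, take it as $p$. If not, let $j$ be the largest element of the support below $q$. Since $g$ is affine on $[j,q+1]$, we get $g(j)=g(j+1)=0$ and $g(j-1)=-m_j\ne0$. In particular $j\ge2$. Take $p=j$ if $a_4\ne0$, and $p=j-1$ if $a_4=0$.
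\end{proof}

\subsection{A probability estimate}

\begin{lemma}\label{poly}
Let $Q\neq0$ be a polynomial on $\C^N$ of degree at most $d$, with $d\geq1$. Let $0<\kappa\le\frac12$, and let $x$ be uniformly distributed in a translate of $[0,1]^N$ in $\R^N$. Outside an event of probability at most $AN^2d\,\kappa\log(1/\kappa)$, with $A$ absolute,
$$
|Q(x+z)-Q(x)|<\tfrac12|Q(x)|\qquad\text{for all }z\in\C^N\text{ with }|z|_\infty\le\kappa .
$$
\end{lemma}

\begin{proof}
Put $\varrho=16N\kappa$. We may assume that $\varrho\le\frac12$, since otherwise the claim is empty for $A$ large. Fix $\zeta\in\C^N$ with $|\zeta_k|=\varrho$ for all $k$, and go from $x$ to $x+\zeta$ by changing one coordinate at a time. At the $k$-th step, for almost all values of the other coordinates, we are evaluating a nonzero polynomial in the $k$-th variable. It has at most $d$ roots $a$, which do not depend on $x_k$, and $\log|Q|$ increases by at most $\sum_a\log(1+\varrho/|x_k-a|)$. The mean in $x_k$ of each term is at most $2\int_0^{1/2}\log(1+\varrho/t)\,dt\le A\varrho\log(1/\varrho)$. Hence
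$$
\mathbb E\,\log^+\Big|\frac{Q(x+\zeta)}{Q(x)}\Big|\le ANd\,\varrho\log(1/\varrho).
$$
By Fubini's theorem and Markov's inequality, outside an event of the announced probability, $Q(x)\ne0$ and the mean of $\log^+|Q(x+\zeta)/Q(x)|$ over the torus $|\zeta_k|=\varrho$ is at most $\frac1{16}$.

At a point $z$ with $|z|_\infty\le8\kappa=\varrho/(2N)$, the Poisson kernel of this torus is at most $(\frac{2N+1}{2N-1})^N\le e^2<8$. Since $\log|Q|$ is subharmonic in each variable, $|Q(x+z)|\le e^{1/2}|Q(x)|$. Thus $|Q(x+z)-Q(x)|\le3|Q(x)|$ for $|z|_\infty\le8\kappa$. The Schwarz lemma gives the bound $\frac38|Q(x)|$ for $|z|_\infty\le\kappa$.
\end{proof}

\section{Rational Hamiltonians and their properties}\label{sec:rat}

\subsection{The class}
\begin{definition}
A \emph{rational Hamiltonian} is a real function $P=\sum_{m\in\Rc,\,|m|\le C}P_m(I)\,y^m$, where each $P_m$ is a quotient of two polynomials of degree at most $N^C$.
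\end{definition}

Such a sum has $\lesssim1$ terms. No bound is imposed on the coefficients of the polynomials. By \eqref{Delta},
\begin{equation}\label{bracket}
\{P_my^m,S_ly^l\}=P_mS_l\,\{y^m,y^l\}+i\big(P_m\Delta_m[S_l]-S_l\Delta_l[P_m]\big)\,y^my^l .
\end{equation}
Here $y^my^l=I^\beta y^{m+l}$ with $2\beta_k=|m_k|+|l_k|-|m_k+l_k|$. Also, $\{y^m,y^l\}$ is a combination, with coefficients $\lesssim1$, of the monomials $I_k^{-1}I^\beta y^{m+l}$ for which $\beta_k\ge1$.

Degrees at most add under sums, products and quotients, and at most double under differentiation. So the Poisson bracket of two rational Hamiltonians is again one, with a larger $C$. The same holds if the coefficients of $P$ are divided by nonzero functions $i\Delta_m[h]$, where $h(I)$ is a rational Hamiltonian.

\subsection{Control of the brackets and vector fields}
Fix $\xi\in\R^N$ with $0\le\xi_k\le w_k^2$. For $0<\rho\le\eps$ and $0<\sigma\le1$ we set
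$$
w_{k,\rho}=\max(w_k,\rho),\qquad D_\rho(\sigma)=\{I\in\C^N:\ |I_k-\xi_k|<\sigma w_{k,\rho}^2\text{ for all }k\}.
$$

\begin{definition}
We write $P=O_\rho(\eta)$ if, on some polydisc $D_\rho(\delta N^{-C})$, all the $P_m$ are holomorphic and satisfy
$$|P_m(I)|\prod_kw_{k,\rho}^{|m_k|}\lesssim\eta .$$
\end{definition}

We also use the norm $|y|_w=\max_k|y_k|/w_k$. We denote by $B(\sigma)$ the complex $\sigma$-neighbourhood, for this norm, of the torus $\{y\text{ real}:I(y)=\xi\}$. On $B(\sigma)$ we have $|y_k|\le2w_k$ and $|I_k-\xi_k|<3\sigma w_k^2$.

\begin{lemma}\label{calc}
Let $P=O_\rho(\eta)$ and $S=O_\rho(\eta')$ be rational Hamiltonians.
\begin{enumerate}
\item[(a)] $\{P,S\}=O_\rho\big(\eta\eta'/(\delta\rho^2)\big)$.
\item[(b)] If $\rho'\le\rho$, then $P=O_{\rho'}(\eta)$. If moreover all the $m$ occurring in $P$ are nonzero and satisfy $w_{\mu_4(m)}<\rho'$, then $P=O_{\rho'}\big((\rho'/\rho)^4\eta\big)$.
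\item[(c)] $|X_P|_w\lesssim\eta/(\delta\rho^2)$ on some $B(\delta N^{-C})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We use \eqref{bracket}. As $|I_k|\le2w_{k,\rho}^2$, the factor $I^\beta$ is bounded, up to a constant, by the weights lost in passing from $y^my^l$ to $y^{m+l}$. Removing one factor $I_k$ from $I^\beta$ costs $w_{k,\rho}^{-2}\le\rho^{-2}$. By Cauchy's estimate on a polydisc of half the radius, a derivative $\partial_{I_k}$ costs $\lesssim(\delta\rho^2)^{-1}$.

(b) The polydiscs and the weights decrease with $\rho$. In the second case, the weights of the four largest entries drop from $\rho$ to $\rho'$.

(c) We have
$$(X_P)_k=2i\pi k\sum_m\big(y_k\,y^m\,\partial_{I_{|k|}}P_m+P_m\,\partial_{y_{-k}}y^m\big).$$
The first term is $\lesssim w_k\eta/(\delta\rho^2)$ by Cauchy's estimate. The second vanishes unless $-k$ is an entry of $m$. In that case, since the entries add up to $0$, another entry $j$ satisfies $|j|\ge|k|/|m|$, so that $w_j\lesssim w_k$. The term is then $\lesssim\eta\,w_j/(w_{k,\rho}w_{j,\rho})\lesssim w_k\eta/\rho^2$.
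\end{proof}

\section{The rational normal form}\label{sec:nf}

\begin{theorem}[Rational normal form]\label{thm:rat}
There is an open set $\Gc_\eps\subset\R^N$ with the following properties.
\begin{enumerate}
\item[(a)] Let $2\delta\le\lambda\le1$. If $\xi$ is uniformly distributed in a box whose $k$-th side has length at least $\lambda w_k^2$ for each $k$, then $\mathbb P(\xi\notin\Gc_\eps)\lesssim\delta/\lambda$.
\item[(b)] Let $\xi\in\Gc_\eps$ with $0\le\xi_k\le w_k^2$. Then $\xi_k>2\delta w_k^2$ for all $k$. Moreover, on some $B(\delta N^{-C})$, there are real holomorphic symplectic maps $\Psi$, $\Psi^{-1}$ such that
$$
|\Psi^{\pm1}(y)-y|_w\lesssim\eps^{7/10},\qquad\|d\Psi^{\pm1}\|\le2,\qquad(h_0+G)\circ\Psi=h(I)+R,
$$
where $h$ is real and $|X_R|_w\lesssim\eps^M$. The operator norm is the one associated with $|\cdot|_w$.
\end{enumerate}
\end{theorem}

\subsection{The algebraic construction and the set $\Gc_\eps$}
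Nothing in this subsection depends on $\xi$. We set
$$\rho_n=\eps\,\delta^{n/4},\qquad n_*=40M,\qquad J=2M,$$
so that $\rho_{n+1}^4=\delta\rho_n^4$ and $\rho_{n_*}=\eps^{M+1}$. We define rational Hamiltonians $h_n(I)$ and $P_n$, for $n\le n_*$, starting from $h_0$ and $P_0=G$.

Given $h_n$ and $P_n=\sum P_{n,m}y^m$, let $\Ac_n$ be the set of the $m\ne0$ occurring in $P_n$ such that $w_{\mu_4(m)}\ge\rho_{n+1}$ and $\Delta_m[h_n]\not\equiv0$. Put
$$
P_n^\flat=\sum_{m\in\Ac_n}P_{n,m}y^m,\qquad\chi_n=\sum_{m\in\Ac_n}\frac{P_{n,m}\,y^m}{i\Delta_m[h_n]},\qquad\Lc_n=\{\,\cdot\,,\chi_n\}.
$$
By \eqref{Delta}, $\Lc_nh_n=-P_n^\flat$. Then define
\begin{equation}\label{scheme}
h_{n+1}=h_n+P_{n,0},\qquad P_{n+1}=\big(P_n-P_{n,0}-P_n^\flat\big)+\sum_{j=1}^J\Lc_n^j\Big(\frac{P_n}{j!}-\frac{P_n^\flat}{(j+1)!}\Big).
\end{equation}
The number of brackets and divisions depends only on $r$, so all these functions are rational Hamiltonians.

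Let $\Qc$ be the list of polynomials consisting of $I_1,\dots,I_N$ and, for each $n<n_*$ and $m\in\Ac_n$, a numerator and a denominator of $\Delta_m[h_n]$ of degree at most $N^C$. This list has $\lesssim1$ elements. We define $\Gc_\eps$ as the set of $\xi\in\R^N$ such that
\begin{equation}\label{good}
|Q(I)-Q(\xi)|<\tfrac12|Q(\xi)|\qquad\text{for all }Q\in\Qc\text{ and all }I\in\Pi,
\end{equation}
where $\Pi=\{I\in\C^N:|I_k-\xi_k|\le\delta w_k^2\text{ for all }k\}$. This set is open because $\Pi$ is compact.

To prove (a), rescale the box to a unit cube and apply Lemma \ref{poly} to each $Q\in\Qc$ with $\kappa=\delta/\lambda$, noting that $\log(1/\kappa)\le N$. The inequality $\xi_k>2\delta w_k^2$ in (b) is \eqref{good} for $Q=I_k$.

\subsection{The induction on scales}
We now fix $\xi$ as in Theorem \ref{thm:rat}(b), and we put $\vartheta=\eps\delta^{-3}=\eps^{7/10}$.

\begin{proposition}\label{induction}
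For $n\le n_*$, the function $h_n$ is holomorphic on some $D_{\rho_n}(\delta N^{-C})$, and
\begin{equation}\label{hyp}
P_n=O_{\rho_n}(\eps\rho_n^4),\qquad|\partial_I^2(h_n-h_0)|\lesssim\eps\delta^{-2}\quad\text{on that polydisc}.
\end{equation}
For $n<n_*$, we have $\chi_n=O_{\rho_{n+1}}(\vartheta\,\delta\rho_{n+1}^2)$.
\end{proposition}

\begin{proof}
For $n=0$ all the weights equal $\eps$ and the monomials of $G$ have degree at least $5$, so \eqref{hyp} holds. Assume \eqref{hyp} for some $n<n_*$, and write $\rho=\rho_n$, $\rho'=\rho_{n+1}$.

\emph{Step 1: the divisors.} Let $m\ne0$ occur in $P_n$ with $w_{\mu_4(m)}\ge\rho'$, and put $\Delta=\Delta_m[h_n]$. By \eqref{hyp}, $|\nabla\Delta|\lesssim1$ on $D_\rho(\delta N^{-C})$. By \eqref{hyp} and Lemma \ref{twist}, there is $p\le N$ such that
$$w_p\gtrsim\rho'\qquad\text{and}\qquad|\partial_{I_p}\Delta(\xi)|\gtrsim1.$$
In particular $\Delta\not\equiv0$, so $m\in\Ac_n$. By \eqref{good}, $\frac13|\Delta(\xi)|\le|\Delta|\le3|\Delta(\xi)|$ on $\Pi$. Cauchy's estimate in the variable $I_p$ gives $\delta w_p^2|\partial_{I_p}\Delta(\xi)|\le3|\Delta(\xi)|$. Therefore
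\begin{equation}\label{lower}
|\Delta|\gtrsim\delta\rho'^2\qquad\text{on }\Pi .
\end{equation}

Now let $I\in D_{\rho'}(\sigma)$, with $\sigma=\delta N^{-C'}$ and $C'\ge C$. Replacing $I_k$ by $\xi_k$ whenever $w_k<\rho'$ produces a point of $\Pi\cap D_{\rho'}(\sigma)$. This moves each coordinate by at most $\sigma\rho'^2$, and so changes $\Delta$ by $\lesssim\sigma\rho'^2$. Hence, for $C'$ large enough, \eqref{lower} also holds on $D_{\rho'}(\sigma)$.

\emph{Step 2: the generating function.} By Lemma \ref{calc}(b), $P_n$ and $P_n^\flat$ are $O_{\rho'}(\eps\delta^{-1}\rho'^4)$. Step 1 then gives $\chi_n=O_{\rho'}(\eps\delta^{-2}\rho'^2)$, as claimed. By Lemma \ref{calc}(a), each application of $\Lc_n$ gains a factor $\vartheta$. Thus, for $1\le j\le J+1$,
\begin{equation}\label{gain}
\Lc_n^jP_n,\ \Lc_n^jP_n^\flat=O_{\rho'}(\vartheta^j\delta^{-1}\eps\rho'^4).
\end{equation}

\emph{Step 3: the new Hamiltonian.} Since $\vartheta\le\delta$, the sum over $j$ in \eqref{scheme} is $O_{\rho'}(\eps\rho'^4)$. By Step 1, $P_n-P_{n,0}-P_n^\flat$ contains only $m\ne0$ with $w_{\mu_4(m)}<\rho'$. So it is also $O_{\rho'}(\eps\rho'^4)$, by Lemma \ref{calc}(b). Finally, Cauchy's estimate gives $|\partial_I^2P_{n,0}|\lesssim\eps\rho^4/(\delta\rho^2)^2=\eps\delta^{-2}$. This proves \eqref{hyp} for $n+1$.
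\end{proof}

\subsection{The change of variables}
We finish the proof of Theorem \ref{thm:rat}(b). Choose $\sigma=\delta N^{-C}$ so small that all the functions above are holomorphic on $B(4\sigma)$ and Lemma \ref{calc}(c) applies there. Then $|X_{\chi_n}|_w\lesssim\vartheta$ on $B(4\sigma)$, and $\|dX_{\chi_n}\|\lesssim\vartheta/\delta$ on $B(3\sigma)$ by Cauchy's estimate.

Let $\Phi_n^t$ be the flow of $\chi_n$. Since $\vartheta/\delta=\eps^{3/5}$, any composition of at most $n_*$ of the maps $\Phi_n^t$, $|t|\le1$, is defined on $B(2\sigma)$. It moves points by $\lesssim\vartheta$, and its differential is within $N^C\eps^{3/5}$ of the identity. This applies to $\Psi=\Phi_0^1\circ\dots\circ\Phi_{n_*-1}^1$ and to its inverse.

Taylor's formula and the identity $\Lc_nh_n=-P_n^\flat$ give
\begin{gather*}
(h_n+P_n)\circ\Phi_n^1=h_{n+1}+P_{n+1}+\int_0^1S_{n,t}\circ\Phi_n^t\,dt,\\
S_{n,t}=\Lc_n^{J+1}\Big(\frac{(1-t)^J}{J!}P_n-\frac{(1-t)^{J+1}}{(J+1)!}P_n^\flat\Big).
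\end{gather*}
Thus $(h_0+G)\circ\Psi=h_{n_*}+R$ on $B(\sigma)$, where
$$
R=P_{n_*}+\sum_{n<n_*}\int_0^1S_{n,t}\circ\Phi_n^t\circ\Phi_{n+1}^1\circ\dots\circ\Phi_{n_*-1}^1\,dt .
$$
By Lemma \ref{calc}(c), \eqref{hyp} and \eqref{gain},
$$|X_{P_{n_*}}|_w\lesssim\eps\rho_{n_*}^2/\delta\le\eps^M,\qquad|X_{S_{n,t}}|_w\lesssim\vartheta^{J}\le\eps^M.$$
Since $X_{S\circ\Phi}=(d\Phi)^{-1}X_S\circ\Phi$ for a symplectic map $\Phi$, we conclude that $|X_R|_w\lesssim\eps^M$. \qed

\section{Description of the dynamics}\label{sec:dyn}

With $\eps_0$ small enough for all the preceding estimates, we define
$$
\Vc_\eps=\big\{u\in\dot H^s:\ \|u\|_s<\eps,\ (|u_k|^2)_{1\le k\le N}\in\Gc_\eps\big\},\qquad\Vc=\bigcup_{0<\eps<\eps_0}\Vc_\eps .
$$
The set $\Vc$ is open and satisfies (ii) of Theorem \ref{main}.

\subsection{Dynamical consequences of the normal forms}
We prove (i). Let $u(0)\in\Vc_\eps$ and $\xi_k=|u_k(0)|^2$ for $k\le N$. Then $\xi_k\le w_k^2$, so Theorem \ref{thm:rat}(b) applies. In particular $\xi_1>2\delta\eps^2$, whence
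\begin{equation}\label{size}
\eps^{21/20}\le\|u(0)\|_s<\eps .
\end{equation}
It therefore suffices to consider $|t|\le\eps^{-2r}$.

Put $v=\tau^{-1}(u)$ and $y=(v_k)_{|k|\le N}$. We argue by bootstrap, on an interval containing $0$ on which $|t|\le\eps^{-2r}$, the solution exists, and
\begin{equation}\label{boot}
\|u(t)\|_s\le2\eps,\qquad\big||v_k(t)|-\sqrt{\xi_k}\big|\le\eps^{1/2}w_k\quad(1\le k\le N).
\end{equation}
These inequalities are strict at $t=0$, since $|v_k(0)-u_k(0)|\lesssim\eps w_k$. On this interval $\|v\|_s\le3\eps$, and $v$ is continuous in $\dot H^s$ and $C^1$ in $\dot H^{s-3}$. As $\tau$ is symplectic, $\dot v=X_{H\circ\tau}(v)$.

\subsubsection{The low modes}
By Theorem \ref{thm:res}, $\dot y=X_{h_0+G}(y)+e$, where for $|k|\le N$
$$
e_k=i\big(\omega_k(v)-\omega_k(y)\big)v_k+\sum_{j>N}|v_j|^2\,X_{Y_j}(v)_k+X_W(v)_k .
$$
The first two terms are $\lesssim\sum_{j>N}|v_j|^2\le N^{-2s}\le N^{-s}|k|^{-s}$. With \eqref{tail} and \eqref{West}, this gives $|e|_w\lesssim\eps^M$.

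By \eqref{boot}, both $y$ and $z=\Psi^{-1}(y)$ lie in the domain of Theorem \ref{thm:rat}(b), and
$$
\dot z=X_h(z)+X_R(z)+d\Psi^{-1}(y)\,e .
$$
The first term only rotates each $z_k$, so $|z_k|$ varies at speed $\lesssim\eps^Mw_k$. We integrate in time, using $M=2r+4$, and return to $y$. This yields
\begin{equation}\label{low}
\big||v_k(t)|-\sqrt{\xi_k}\big|\lesssim\eps^{7/10}w_k\qquad(1\le k\le N).
\end{equation}

\subsubsection{The high modes}
For $j>N$ we have
\begin{equation}\label{high}
\dot v_j=i\big(\omega_j(v)+2\pi jY_j(v)\big)v_j+X_W(v)_j,
\end{equation}
and the coefficient in parentheses is real. Let $\Lambda>N$. The weights in $E_\Lambda$ are bounded and $X_W(v)$ is continuous in $\dot H^{s-1}$, so we may differentiate term by term. By \eqref{West},
$$
\Big|\frac d{dt}\big(E_\Lambda(v)-\|y\|_s^2\big)\Big|\le|\{E_\Lambda,W\}(v)|+4\pi N\|v\|_s\|\nabla W(v)\|_s\lesssim\eps^{M+1}.
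$$
We integrate and let $\Lambda\to\infty$. It follows that $\sum_{|j|>N}|j|^{2s}|v_j|^2$ varies by $\lesssim\eps^5$. Together with \eqref{low}, the bound on $\tau^{\pm1}$ and \eqref{size}, this gives
$$
\|u(t)\|_s\le\|u(0)\|_s+N^C\eps^{17/10}\le2\|u(0)\|_s<2\eps .
$$
This bound and \eqref{low} improve \eqref{boot}. Hence the solution exists for $|t|\le\eps^{-2r}$, all the estimates above hold for these times, and \eqref{m1} is proved.

\subsubsection{The angles}
For $1\le k\le N$ we have $|v_k|\ge\delta^{1/2}w_k$, by \eqref{boot} and $\xi_k>2\delta w_k^2$. We set $\theta_k(t)=\arg v_k(t)-\arg v_k(0)$, with a continuous choice of the argument. By Lemma \ref{tame}, $|X_G(y)_k|\lesssim\eps^3w_k$. Hence $|\dot v_k-i\omega_k(v)v_k|\lesssim\eps^3w_k$, and so
$$|\dot\theta_k-\omega_k(v)|\lesssim\eps^3\delta^{-1/2}.$$
For $j>N$ we set $\theta_j(t)=\int_0^t(\omega_j(v)+2\pi jY_j(v))\,dt'$, so that $|\dot\theta_j-\omega_j(v)|\lesssim j\eps^3$. Finally we set $\theta_{-k}=-\theta_k$, and we extend these functions affinely to $C^1$ functions on $\R$.

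For the low modes, $|v_k(t)-v_k(0)e^{i\theta_k(t)}|=\big||v_k(t)|-|v_k(0)|\big|$ is controlled by \eqref{low}. For the high modes we apply Duhamel's formula to \eqref{high}, with $\|X_W(v)\|_{s-1}\lesssim\eps^{M+1}$. Since $\|u-v\|_s\lesssim\eps^2$, we obtain
$$
\big\|v(t)-\big(u_k(0)e^{i\theta_k(t)}\big)_k\big\|_{s-1}+\big\|u(t)-\big(u_k(0)e^{i\theta_k(t)}\big)_k\big\|_{s-1}\lesssim\eps^{17/10}.
$$
By Cauchy--Schwarz, it follows that $\sum_p\big||v_p(t)|^2-|u_p(0)|^2\big|\lesssim\eps^{27/10}$. In view of \eqref{omega},
$$
|\dot\theta_k(t)-\omega_k(u(0))|\lesssim|k|\,\eps^{27/10}.
$$
By \eqref{size}, $\|u(0)\|_s^{3/2}\ge\eps^{63/40}$ and $\|u(0)\|_s^{5/2}\ge\eps^{21/8}$. Since $\frac{17}{10}-\frac1{1000}>\frac{63}{40}$ and $\frac{27}{10}-\frac1{1000}>\frac{21}8$, the estimates \eqref{m2} and \eqref{m3} follow.

\subsection{End of the proof of Theorem \ref{main}: the size of $\Vc$}

\emph{Density.} Given a small $v\ne0$, set $\eps=2\|v\|_s$ and $\lambda=\eps^{1/12}$. Since $\delta/\lambda=\eps^{1/60}$, Theorem \ref{thm:rat}(a) provides a point
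$$\xi\in\Gc_\eps\cap\prod_{k=1}^N\big[\,|v_k|^2,\ |v_k|^2+\lambda w_k^2\,\big].$$
Define $u$ by changing the modulus of $v_{\pm k}$ to $\sqrt{\xi_k}$ for $k\le N$, keeping the arguments and the other modes. Then $|u_k-v_k|^2\le\lambda w_k^2$, so
$$\|u-v\|_s\le(2N\lambda)^{1/2}\eps\le\|v\|_s^{26/25}.$$
In particular $\|u\|_s<\eps$, and $u\in\Vc_\eps$. This proves (iii).

\emph{Measure.} Let $u$ be the random function of (iv). Almost surely $\|u\|_s^2<2\sum_{k\ge1}k^{-\nu}=:c_\nu^2$. We use the construction with the parameter $\eps'=c_\nu\eps$, and the corresponding $N$, $\delta$ and $w_k$. Then $\|\eps u\|_s<\eps'$. The first $N$ actions of $\eps u$ are uniformly distributed in a box whose sides satisfy, for $\eps$ small,
$$(1-\beta)\eps^2k^{-2s-\nu}\ge\tfrac12c_\nu^{-2}N^{-9}w_k^2\ge N^{-10}w_k^2 .$$
Theorem \ref{thm:rat}(a) with $\lambda=N^{-10}$ gives $\mathbb P(\eps u\notin\Vc_{\eps'})\lesssim(\eps')^{1/10}$. Hence this probability is at most $\eps^{1/11}$ for $\eps$ small, which proves (iv). \qed

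\end{document}
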